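\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\E{{\rm E}}
\def\P{{\rm P}}
\def\re{{\rm e}}
\def\Po{{\rm Po}}
\def\Zn{Z^{(n)}}
\def\mcT{\mathcal{T}}
\def\mcB{\mathcal{B}}
\def\mcX{\mathcal{X}}
\def\convp{\stackrel{{\rm p}}{\longrightarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document} \parskip=5pt plus1pt minus1pt \parindent=0pt
\title{A short proof of the limit theorems for an epidemic on two overlapping group structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An SIR epidemic is considered in a population that is partitioned into households and, with tunable overlap, into workplaces. Ball, Britton and Neal determined the limiting probability and size of a major outbreak, using different arguments according to whether global contacts are present. We give one short proof for both cases. Conditionally on the contact pattern of each individual who changes workplace, the model is a family of finite directed graphs joined by uniform matchings. Both limits then follow from a single exploration of these matchings. The proof needs only a finite mean infectious period, so it also removes the finite variance assumption from the law of large numbers.
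\end{abstract}

{\it MSC2020 subject classifications:} Primary 92D30, 60K35; secondary 60J80, 05C80.

\section{Introduction}\label{sec-intro}

The final outcome of an epidemic among small disjoint groups, such as households, is well understood (Ball et al.~\cite{BMST}). The problem is harder when each individual also has a workplace, since local infection alone can then travel arbitrarily far. Ball and Neal~\cite{BN02} studied such models through local infectious clumps and local susceptibility sets, and Ouboter et al.~\cite{OMT16} compared nested with independent group structures.

Ball, Britton and Neal~\cite{BBN} interpolated between these two extremes by letting each individual change workplace with probability $\theta$. They proved that the probability of a major outbreak converges, and that its size obeys a law of large numbers. With global contacts, their proof uses the embedding of Scalia-Tomba~\cite{ST85}, a uniform law of large numbers derived from covariance estimates, and a lower bounding process in the manner of Whittle~\cite{Whittle}. Without global contacts, it follows Ball et al.~\cite{BST14}: susceptibility sets are grown for order $\log\log n$ generations, their size is controlled by a limit theorem for multitype branching processes, and a further argument deals with random infectious periods.

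In this paper we prove both theorems by an argument that treats all cases together. The main obstacle is that an individual who changes workplace carries one infectious period into two parts of the network. We remove this dependence by recording the individual's workplace contacts as a \emph{colour} and conditioning on all colours. Global contacts are treated as one more kind of link, and only uniform matchings remain random. Two estimates then suffice. First, an epidemic that lasts long soon has order $n$ links waiting to be followed. Secondly, a long backward search from a given individual is very likely to find one of them. Branching process approximations are needed for a fixed number of steps only.

The ingredients have precedents. Complexes are from~\cite{BBN}, as is the typing of individuals by their numbers of contacts, which is applied there to the limiting branching process. Our conditioned model combines the coloured configuration model of Bordenave and Caputo~\cite{BC15} with the hierarchical configuration model of van der Hofstad et al.~\cite{HLS}. The first estimate is the drift argument of Molloy and Reed~\cite{MR95}, with Perron--Frobenius weights as in Gamarnik and Misra~\cite{GM15}; these papers, and the recent work of Maitra~\cite{Maitra}, concern undirected graphs. Joining a forward search to a backward one goes back at least to Karp~\cite{Karp} and is used for epidemics in Ball et al.~\cite{BST09,BST14} and in~\cite{BBN}. Van der Hofstad and Pandey~\cite{HP} isolate the corresponding connectivity condition for general random digraphs. We use no theorem from any of these papers.

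Section~\ref{sec-model} describes the model and Section~\ref{sec-main} states the results. Section~\ref{sec-const} derives the formulae of~\cite{BBN} for the limiting constants. The new proof is in Section~\ref{sec-proofs}, and Section~\ref{sec-disc} contains some closing comments.

\section{The model and its limiting network}\label{sec-model}

\subsection{The network model}

Fix integers $h\ge2$ and $d\ge1$, put $w=dh$, and let $n$ be a multiple of $w$. The $n$ individuals live in households of size $h$, and initially each workplace is a union of $d$ households. Independently, each individual is a \emph{mover} with probability $\theta\in[0,1]$ and a \emph{remainer} otherwise. The movers keep their households, and their workplace positions are permuted uniformly at random.

\subsection{The epidemic model on the network}

Infectious periods are independent copies of a random variable $I\ge0$ with $\E[I]=1$. While infectious, an individual contacts each housemate at rate $\beta_H/(h-1)$ and each colleague at rate $\beta_W/(w-1)$. These contacts are \emph{local}. It also makes \emph{global} contacts at rate $\beta_G$, with independent targets that are uniform on the whole population. All contact processes are independent Poisson processes. A contacted susceptible is infected, and nobody is infected twice. (The condition $\pi_G>0$ of~\cite{BBN} means $\beta_G>0$.)

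One uniformly chosen individual is infected initially, and $\Zn$ is the number ever infected. If the contacts of all individuals are drawn in advance, then $\Zn$ counts those who can be reached from the initial infective by a chain of contacts. Latent periods therefore have no effect.

\subsection{The limiting network}\label{sec-limit}

A \emph{complex} is an original workplace, regarded as $w$ \emph{homes}, grouped into $d$ households, and $w$ \emph{desks}. Both are numbered by the integers modulo $w$, so that home $j$ and desk $j$ initially belong to the same individual. If that individual is a mover, then home $j$ and desk $j$ are called \emph{ports}. Thus each mover ends up occupying one home port and one desk port.

The limiting network $\mcT$ is the following tree of complexes. Begin with a complex in which each number independently gives ports with probability $\theta$. The \emph{root} is the occupant of a uniformly chosen home. The occupant of each port also occupies a port of the other kind in a new complex. There its number is uniform, and the other $w-1$ numbers independently give ports with probability $\theta$. Continue in this way from all new ports.

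Give the individuals of $\mcT$ infectious periods and local contacts as above. The root's \emph{local infectious clump} consists of those whom it can reach by local contacts, and its \emph{local susceptibility set} of those who can so reach it. Both contain the root. Let $C$ and $S$ be their sizes, and let $A$ be the total infectious period of the clump. When the clump is revealed one member at a time, the successive infectious periods are independent copies of $I$. Hence, almost surely, $A=\infty$ if and only if $C=\infty$.

\subsection{Notation}\label{sec-notation}

We write $f_S(s)=\E[s^S;S<\infty]$ for $0\le s\le1$ and $\phi_A(\nu)=\E[\re^{-\nu A};A<\infty]$ for $\nu\ge0$. The mixed Poisson law with random mean $X$ is $\Po(X)$, and $\convp$ denotes convergence in probability.

We use the classical \emph{extinction criterion} (Harris~\cite{Harris}, Chapter II, Sections 7 and 10). Suppose that a Galton--Watson process has finitely many types and a finite irreducible mean matrix, and that some type is childless with positive probability. Then, from any initial type, the process survives with positive probability if and only if the spectral radius of the mean matrix exceeds one.

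\section{Main Results}\label{sec-main}

The following are Theorems 3.1 and 3.2 of~\cite{BBN}. The functions $\phi_A$ and $f_S$ are given by~\eqref{eq-phiA} and~\eqref{eq-fS}, and the threshold parameters $R_L$ and $R_*=\beta_G\E[S]$ by~\eqref{eq-RL} and~\eqref{eq-Rstar}.

\begin{theorem}\label{thm-prob}
As $n\to\infty$,
\[
\P(\Zn>\log n)\to\rho .
\]
If $\beta_G>0$, then $1-\rho$ is the smallest root in $[0,1]$ of $\phi_A(\beta_G(1-s))=s$, and $\rho>0$ exactly when $R_*>1$.

If $\beta_G=0$, then $\rho=1-\phi_A(0)=\P(C=\infty)$, and $\rho>0$ exactly when $R_L>1$.
\end{theorem}

\begin{theorem}\label{thm-size}
Suppose that $\rho>0$. Then there is a constant $z>0$ such that, conditionally on $\Zn>\log n$,
\[
\Zn/n\convp z\quad\text{as }n\to\infty .
\]
If $\beta_G>0$, then $z$ is the only positive root of $1-z=f_S(\re^{-\beta_Gz})$.

If $\beta_G=0$, then $z=1-f_S(1)=\P(S=\infty)$.
\end{theorem}

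\begin{remark}
In~\cite{BBN}, Theorem~\ref{thm-size} has the additional hypothesis ${\rm var}(I)<\infty$ when $\beta_G>0$. Here, as there, $\log n$ may be replaced by any sequence that tends to infinity and is $o(n)$.
\end{remark}

\section{Derivation of the limiting constants}\label{sec-const}

This section concerns only $\mcT$. Its recursions are those of~\cite{BBN}, Sections 5.3, 6.2 and 6.4. They rest on the fact that a chain of contacts without repeated individuals cannot return to a complex of $\mcT$ that it has left. We say that a member of a complex has \emph{role} $R$ if it is a remainer, $H$ if it is a mover with its home there, and $W$ if it is a mover with its desk there. Whenever a member is singled out, the other $w-1$ numbers independently give ports with probability $\theta$.

\subsection{Local infectious clumps}

Suppose that a member with role $X\in\{H,W\}$ contacts exactly $l$ members of the complex, and consider the other members that it reaches within the complex. Let $A^{X,l}$ be their total infectious period. Let $N^{X,l}_{Y,k}$ count the movers among them who have role $Y$ in their other complex and contact exactly $k$ individuals there. For a remainer, define $A^R$ and $N^R_{Y,k}$ in the same way, but without conditioning on its contacts and with its own infectious period included.

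Given $k$, the individuals contacted in the other complex form a uniform $k$-subset of the household or workplace, whatever the mover's infectious period. The branches of the clump are therefore independent given their types $(Y,k)$, and
\begin{equation}\label{eq-phiA}
\phi_A(\nu)=\theta\,\E\big[\re^{-\nu I}\psi_{H,Q_H}\psi_{W,Q_W}\big]
+(1-\theta)\,\E\Big[\re^{-\nu A^R}\prod_{Y,k}\psi_{Y,k}^{N^R_{Y,k}}\Big].
\end{equation}
Here $Q_H$ and $Q_W$ are the numbers of housemates and colleagues contacted during the infectious period $I$, and $(\psi_{X,l})$ is the least non-negative solution of
\[
\psi_{X,l}=\E\Big[\re^{-\nu A^{X,l}}\prod_{Y,k}\psi_{Y,k}^{N^{X,l}_{Y,k}}\Big].
\]
At $\nu=0$, \eqref{eq-phiA} is the formula of~\cite{BBN} for $1-\rho$ without global contacts.

\subsection{Local susceptibility sets}

Fix a member with role $X\in\{R,H,W\}$, and consider the other members that reach it within the complex. Count the remainers, the movers whose home is elsewhere, and the movers whose desk is elsewhere. Let $g_X$ be the joint generating function of these three counts, and $\mu_{XR},\mu_{XH},\mu_{XW}$ their means. The counts do not involve the contacts made by the fixed member. Hence the susceptibility set is a branching process in which the types $H$ and $W$ reproduce, and
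\begin{equation}\label{eq-fS}
f_S(s)=(1-\theta)\,s\,g_R(s,f_H,f_W)+\theta\,g_H(s,f_H,f_W)\,f_W,
\end{equation}
where $(f_H,f_W)$ is the least non-negative solution of $f_X=s\,g_X(s,f_H,f_W)$, $X=H,W$. At $s=1$, \eqref{eq-fS} is the formula of~\cite{BBN} for $1-z$ without global contacts.

The mean matrix $(\mu_{XY})_{X,Y\in\{H,W\}}$ has spectral radius
\begin{equation}\label{eq-RL}
R_L=\tfrac12\Big(\mu_{HH}+\mu_{WW}+\sqrt{(\mu_{HH}-\mu_{WW})^2+4\mu_{HW}\mu_{WH}}\Big).
\end{equation}
If $\theta\beta_H\beta_W>0$, the matrix is irreducible and both types can be childless. So $\P(S=\infty)>0$ exactly when $R_L>1$, and $\E[S]=\infty$ exactly when $R_L\ge1$. Both equivalences also hold if $\theta\beta_H\beta_W=0$, because then $S\le w$ and the matrix is nilpotent or diagonal with entries below one. Thus, for $\beta_G>0$,
\begin{equation}\label{eq-Rstar}
R_*=\beta_G\E[S]=
\begin{cases}
\beta_G\big[(1-\theta)\bar s_R+\theta(\bar s_H+\bar s_W-1)\big]&\text{if }R_L<1,\\
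\infty&\text{if }R_L\ge1,
\end{cases}
\end{equation}
where the mean branch sizes solve $\bar s_X=1+\mu_{XR}+\mu_{XH}\bar s_H+\mu_{XW}\bar s_W$, $X=R,H,W$.

\subsection{Major outbreak probability and final size}\label{sec-rhoz}

\emph{Define} $\rho$ and $z$ as the survival probabilities of the Galton--Watson processes with offspring laws $\Po(\beta_GA)$ and $\Po(\beta_GS)$. An infinite value of $A$ or $S$ counts as survival, even if $\beta_G=0$. Then $1-\rho$ and $1-z$ are the smallest fixed points in $[0,1]$ of
\[
s\mapsto\phi_A(\beta_G(1-s))\qquad\text{and}\qquad s\mapsto f_S(\re^{-\beta_G(1-s)}).
\]
If $\beta_G=0$, both functions are constant, and $z>0$ exactly when $R_L>1$. If $\beta_G>0$, the second is the strictly convex generating function of a law with mean $R_*$. Then $z>0$ exactly when $R_*>1$, in which case $1-z$ is the only fixed point in $[0,1)$.

To prove both theorems, it remains to show that $\rho>0$ if and only if $z>0$, and that
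\begin{equation}\label{eq-goal}
\P(\Zn>\log n)\to\rho,\qquad \E\big[\,|\Zn/n-z|\,;\,\Zn>\log n\big]\to0 .
\end{equation}

\section{Proofs}\label{sec-proofs}

\subsection{Introduction and overview}

Section~\ref{sec-colour} reduces the model to uniform matchings, and Sections~\ref{sec-bp} and~\ref{sec-explore} describe their local structure. The two main estimates are in Section~\ref{sec-major} and are combined in Section~\ref{sec-end}.

If $\beta_H\beta_W=0$, at most one partition matters and the laws of $\Zn$, $A$ and $S$ do not depend on $\theta$, so we may take $\theta=0$. If $\theta=\beta_G=0$, then $\Zn\le w$ and $\rho=z=0$. We therefore assume that $\theta+\beta_G>0$, and that $\beta_H\beta_W>0$ whenever $\theta>0$.

\subsection{Coloured complexes}\label{sec-colour}

Give the individuals independent \emph{marks}, independent of the network. A mark consists of the set of housemates contacted, the number of global contacts made, and a \emph{colour} $K\subseteq\{1,\dots,w-1\}$. An individual of colour $K$ who ends up at desk $j$ contacts the desks in $j+K$, modulo $w$. Given the infectious period $I$, the three parts are independent, and $K$ contains each element independently with probability $1-\re^{-\beta_WI/(w-1)}$.

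Regard each complex as a directed graph. Its vertices are its homes and desks, with the home and desk of a remainer identified, and its arcs are the household and workplace contacts. Both ports of a mover carry the mover's colour. For each global contact add two further ports: an \emph{out-port}, with an arc from the home of the source, and an \emph{in-port}, with an arc to the home of the target. Number the in-ports and the out-ports at each home in random order. The resulting numbered and coloured graph is the \emph{shape} of the complex. There are countably many shapes.

The \emph{type} $\tau$ of a port is $({\rm home},K)$, $({\rm desk},K)$, ${\rm out}$ or ${\rm in}$. Exchanging home with desk and out with in gives the type $\bar\tau$. The two ports of a mover or of a global contact are \emph{partners} and form a \emph{link}.

The \emph{exits} are the desk ports, the home ports with $K\ne\emptyset$, and the out-ports. Their partners are the \emph{entrances}, so a port may be both. Let $\mcX$ be the set of exit types that occur with positive probability, and put $D=|\mcX|$. Draw an arc from every exit to its partner, and write $x\leadsto y$ if there is a directed path, possibly empty, from $x$ to $y$. No arc is needed from a home port of empty colour, since its desk contacts nobody. If $u$ is the home of the initial infective, then
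\[
\Zn=\#\{\text{homes }v:u\leadsto v\}.
\]

Let $\lambda$ be the law of the following random shape, in which all choices are independent. Each number gives ports with probability $\theta$, each home has a random mark and $\Po(\beta_G)$ in-ports, and each desk port has the colour of a further random mark. Let $a_\tau$ be the mean number of ports of type $\tau$ under $\lambda$, so that $a_\tau=a_{\bar\tau}\in(0,\infty)$ for $\tau\in\mcX$.

\begin{lemma}\label{lem-shapes}
{\rm(a)} Given the shapes of all complexes, the links form independent uniform matchings, one for each pair of types $\{\tau,\bar\tau\}$.

{\rm(b)} The proportion of complexes with shape $\omega$ converges in probability to $\lambda(\omega)$, and the number of type-$\tau$ ports per complex converges in probability to $a_\tau$.
\end{lemma}

\begin{proof}
Condition on the set of movers and on all marks. All assignments of movers to desk ports and of targets to global contacts are then equally likely. The shapes reveal, in addition, only the colour at each desk port and the number of contacts received by each home. This gives (a).

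The numbers of home ports of a given colour and of out-ports are sums of independent, identically distributed variables, and they equal the numbers of their partners. So the second claim of (b) is the law of large numbers. For the first, by exchangeability and Chebyshev's inequality, it suffices that the shapes of two fixed complexes converge in law to $\lambda\otimes\lambda$. Their movers and the marks at their homes have exactly the required law. Under the above conditioning, their desk ports sample at most $2w$ colours without replacement from those of the movers, whose empirical law converges to the law of $K$. Independently, their homes receive multinomial counts from $(\beta_G+o_{\rm p}(1))n$ global contacts, and these counts converge to independent $\Po(\beta_G)$ variables.
\end{proof}

Every subsequence has a further subsequence along which the countably many limits in (b) hold almost surely. By dominated convergence, it is enough to prove~\eqref{eq-goal} conditionally on the shapes. \emph{From now on the shapes are deterministic and satisfy the limits in {\rm(b)}.}

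\subsection{Forward and backward branching processes}\label{sec-bp}

For a home $x$, let $T^+(x)$ be the number of links containing an exit $p$ with $x\leadsto p$, and $T^-(x)$ the number containing an entrance $p$ with $p\leadsto x$. These links connect all the complexes concerned, so
\begin{equation}\label{eq-count}
\begin{split}
\#\{\text{homes }y:x\leadsto y\}&\le w(T^+(x)+1),\\
\#\{\text{homes }y:y\leadsto x\}&\le w(T^-(x)+1).
\end{split}
\end{equation}

Let $\lambda_\tau$ be the probability law that gives mass $\lambda(\omega)/a_\tau$ to each pair $(\omega,p)$, where $p$ is a type-$\tau$ port of the shape $\omega$. Define $\lambda_\circ$ likewise, with $p$ any home and $a_\circ=w$. Build a tree $\mcT^*$ by starting from a sample $(\omega,o)$ of $\lambda_\circ$ and repeatedly linking each free port, of type $\tau$ say, to the distinguished port of an independent sample of $\lambda_{\bar\tau}$.

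In $\mcT^*$, the links counted by $T^+(o)$ and by $T^-(o)$ form Galton--Watson processes $\mcB^+$ and $\mcB^-$ with types in $\mcX$. A link has the type of its port nearer to $o$ in $\mcB^+$, and of its port further from $o$ in $\mcB^-$. Let $b_{\sigma\tau}$ be the mean number, under $\lambda$, of pairs of distinct ports $p,p'$ of types $\bar\sigma,\tau$ with $p\leadsto p'$ inside the complex. It is finite, because the numbers of in-ports and out-ports are independent and integrable, and there are at most $2w$ other ports. The mean matrices are
\begin{equation}\label{eq-means}
M^+_{\sigma\tau}=b_{\sigma\tau}/a_\sigma,\qquad M^-_{\tau\sigma}=b_{\sigma\tau}/a_\tau .
\end{equation}

\begin{lemma}\label{lem-bp}
{\rm(a)} $\P(T^+(o)=\infty)=\rho$ and $\P(T^-(o)=\infty)=z$.

{\rm(b)} The matrices $M^+$ and $M^-$ are irreducible and have the same spectral radius $\zeta$. The conditions $\rho>0$, $z>0$ and $\zeta>1$ are equivalent.
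\end{lemma}

\begin{proof}
(a) For a home or desk type $\tau$, the law $\lambda_\tau$ is $\lambda$ conditioned to have a port of that type at a uniformly chosen number. Crossing a mover's link therefore either copies the colour of a known mark, or completes a mark whose colour is known. So the part of $\mcT^*$ joined to $o$ by movers' links is $\mcT$, with independent marks and independent $\Po(\beta_G)$ numbers of in-ports. The clump of $o$ has $\Po(\beta_GA)$ out-ports, and its susceptibility set has $\Po(\beta_GS)$ in-ports.

Beyond an out-port lies a copy of $\mcT^*$ biased by the number of in-ports at its root. That number is independent of whom the root can reach. Beyond an in-port lies a copy biased by the number of out-ports at its root. That number is independent of who can reach the root, on which the root's own mark has no bearing. Hence the successive clumps, and the successive susceptibility sets, form the two processes of Section~\ref{sec-rhoz}.

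(b) Suppose that $\theta>0$. A desk of non-empty colour contacts another desk, which may be a port of any colour. A home of any colour may contact a home port of any colour. If $\beta_G>0$, such a home may also have an out-port, and an in-port may be attached to a home port of any colour. So $M^+$ is irreducible. If $\theta=0$, it has a single, positive, entry. By~\eqref{eq-means}, $M^-=\Lambda^{-1}(M^+)^{\top}\Lambda$ with $\Lambda={\rm diag}(a_\tau)$, which proves the first claim.

In both processes the first generation can be non-empty and some type can be childless. For $\mcB^+$, the latter happens when nobody in the new complex makes a contact. For $\mcB^-$, it happens on arrival at a desk that nobody contacts or, if $\theta=0$, in a complex without in-ports. Now apply the extinction criterion and (a).
\end{proof}

\subsection{Exploration of the matchings}\label{sec-explore}

We reveal the links gradually. A \emph{step} either chooses a uniform home, or reveals the partner of an unmatched port in a visited complex. Here a complex is \emph{visited} once a step has landed in it, and a port is \emph{unmatched} while its link is unrevealed. By Lemma~\ref{lem-shapes}(a), the partner is uniform among the unmatched ports of the required type.

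\begin{lemma}\label{lem-step}
For each $\delta>0$ there is $\epsilon>0$ such that the following holds for large $n$. Given any history of at most $\epsilon n$ steps, a step that seeks a vertex of type $\tau$ (with $\tau=\circ$ for a uniform home) can be coupled with a sample of $\lambda_\tau$ so that, with probability at least $1-\delta$, it lands in an unvisited complex, and the shape and landing vertex agree with the sample.
\end{lemma}

\begin{proof}
Choose $p$ uniformly among all $(a_\tau/w+o(1))n$ vertices of type $\tau$. We can make the step by using $p$ if it is available and resampling otherwise, and $p$ is always available if its complex is unvisited. By Lemma~\ref{lem-shapes}(b) and Scheff\'e's lemma, the law of the shape and position of $p$ converges to $\lambda_\tau$ in total variation. In particular, for some $N$ and all large $n$, the complex of $p$ has more than $N$ vertices with probability at most $\delta/3$. Visited complexes with at most $N$ vertices contain at most $N\epsilon n$ candidates, a fraction below $\delta/3$ if $\epsilon$ is small.
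\end{proof}

In the \emph{forward exploration} from $u$, an unmatched exit is \emph{active} if it can be reached from $u$ along arcs inside complexes and revealed links. We reveal the partner of an active exit, chosen by any fixed rule, until none is left. This reveals exactly the links counted by $T^+(u)$. The \emph{backward exploration} from a home $v$ does the same with the unmatched entrances known to lead to $v$.

Put $\rho_k=\P(T^+(o)>k)$ and $z_k=\P(T^-(o)>k)$, so that $\rho_k\downarrow\rho$ and $z_k\downarrow z$. Let $B_k$ be the fraction of homes $v$ with $T^-(v)>k$. As $\delta$ is arbitrary, Lemma~\ref{lem-step} couples any fixed number of steps, from one or two uniform homes, to the same steps in independent copies of $\mcT^*$, with probability tending to one. In particular $\E[B_k]\to z_k$ and $\E[B_k^2]\to z_k^2$. Thus, for fixed $k$,
\begin{equation}\label{eq-local}
\P(T^+(u)>k)\to\rho_k\qquad\text{and}\qquad\E|B_k-z_k|\to0 .
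\end{equation}

\subsection{Major outbreaks}\label{sec-major}

Assume that $\zeta>1$. By the Perron--Frobenius theorem, $M^+y=\zeta y$ for a vector $y$ with entries in $(0,1]$. Give type $\tau$ the weight $y_\tau$. Let $G_\sigma$ be the total weight of the children of a type-$\sigma$ link in $\mcB^+$, minus $y_\sigma$. Then $\E[G_\sigma]=(\zeta-1)y_\sigma>0$, so there are $L,\gamma>0$ such that
\[
\E[\min(G_\sigma,L)]\ge3\gamma\qquad(\sigma\in\mcX).
\]
Choose $q>0$ so that, whenever $M^-_{\tau\sigma}>0$, a type-$\tau$ link in $\mcB^-$ has a type-$\sigma$ child with probability at least $q$. Take $\epsilon$ from Lemma~\ref{lem-step} with $\delta=\min(\gamma/(L+2),q/2)$, and put $m=\lfloor\epsilon n/2\rfloor$.

Let $V_t$ be the total weight of the active exits when the forward exploration has revealed $t$ links, and set
\[
E_n=\{T^+(u)\ge m,\ V_m>\gamma m\}.
\]
We show first that a long forward exploration nearly always leads to $E_n$.

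\begin{lemma}\label{lem-drift}
There is $c>0$ such that, for each $k$ and all large $n$,
\[
\P(T^+(u)>k,\ E_n^c)\le\sum_{t>k}\re^{-ct}.
\]
\end{lemma}

\begin{proof}
Put $\Delta_t=\min(V_t-V_{t-1},L)$ for $t\le T^+(u)$, and $\Delta_t=2\gamma$ afterwards. A step deactivates at most two exits, so $-2\le\Delta_t\le L$. If the step is made from an exit of type $\sigma$ and the coupling of Lemma~\ref{lem-step} succeeds, then $V_t-V_{t-1}=G_\sigma$. Hence, for $t\le m$, the conditional mean of $\Delta_t$ given the past is at least $2\gamma$, since $3\gamma-(L+2)\delta\ge2\gamma$. The Azuma--Hoeffding inequality gives
\[
\P(\Delta_1+\dots+\Delta_t\le\gamma t)\le\re^{-ct}\quad(t\le m),\qquad c=\frac{\gamma^2}{2(L+2)^2}.
\]
Suppose that $m>k$, that $T^+(u)>k$ and that $E_n$ fails. No exit is active when the exploration ends, so $t=\min(T^+(u),m)$ satisfies $\Delta_1+\dots+\Delta_t\le V_t\le\gamma t$. As $k<t\le m$, a union bound completes the proof.
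\end{proof}

Next we show that, on $E_n$, nearly every home with a long backward exploration is infected.

\begin{lemma}\label{lem-meet}
Let $v$ be an independent uniform home. There is $\alpha>0$ such that, for each $j$ and all large $n$,
\[
\P(E_n,\ T^-(v)>Dj,\ u\not\leadsto v)\le(1-\alpha)^j .
\]
\end{lemma}

\begin{proof}
Stop the forward exploration after $m$ links, and condition on a history in $E_n$. For some type $\tau$, at least $\gamma m/D$ exits of type $\tau$ are active. Call them the \emph{reserve}. There are $O(n)$ ports, so the reserve is at least a fixed fraction $\alpha_0>0$ of the ports of type $\tau$.

Now explore backwards from $v$, stopping if a path from $u$ to $v$ is revealed. Until then the whole reserve stays unmatched. Group the steps into \emph{attempts}, as follows. Take an active entrance, of type $\bar\sigma_0$ say. By irreducibility there are types $\sigma_0,\dots,\sigma_r=\tau$ with $0\le r<D$ and $M^-_{\sigma_{i-1}\sigma_i}>0$ for $1\le i\le r$. Reveal the partner of the entrance. If this yields a new active entrance of type $\bar\sigma_1$, reveal its partner, and so on, abandoning the attempt as soon as the required type fails to appear. On reaching an entrance of type $\bar\tau$, reveal its partner too. The attempt \emph{succeeds} if this last partner is in the reserve, in which case $u\leadsto v$.

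An attempt takes at most $D$ steps, and $m+Dj+2\le\epsilon n$ for large $n$. By Lemma~\ref{lem-step}, each of the first $j$ attempts reveals a path from $u$ to $v$ with conditional probability at least $\alpha=(q/2)^{D-1}\alpha_0$.

Both ports of any link revealed by the forward exploration can be reached from $u$. So if $u\not\leadsto v$, none of the links counted by $T^-(v)$ was revealed beforehand. If also $T^-(v)>Dj$, then $j$ attempts are made and none reveals such a path.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-prob} and~\ref{thm-size}}\label{sec-end}

By Section~\ref{sec-rhoz} and Lemma~\ref{lem-bp}, only~\eqref{eq-goal} remains. By~\eqref{eq-count}, for fixed $k$ and large $n$,
\begin{equation}\label{eq-incl}
\{\Zn>\log n\}\subseteq\{T^+(u)>k\}.
\end{equation}
If $\rho=0$, then~\eqref{eq-goal} follows from~\eqref{eq-local} and~\eqref{eq-incl} on letting $k\to\infty$.

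Suppose that $\rho>0$, so that $\zeta>1$ and $z>0$. Put $k=Dj$. The fractions $\Zn/n$ and $B_k$ differ only through homes $v$ for which exactly one of $u\leadsto v$ and $T^-(v)>k$ holds. Since $u$ is uniform and independent of the links, \eqref{eq-count} gives $\P(u\leadsto v,\ T^-(v)\le k)\le w(k+1)/n$. Together with Lemma~\ref{lem-meet}, this shows that for large $n$,
\[
\E\big[\,|\Zn/n-z|\,;\,E_n\big]\le(1-\alpha)^j+\frac{w(k+1)}{n}+\E|B_k-z| .
\]
Let $n\to\infty$ and then $j\to\infty$. By~\eqref{eq-local},
\begin{equation}\label{eq-onE}
\E\big[\,|\Zn/n-z|\,;\,E_n\big]\to0 .
\end{equation}
For fixed $k$ and large $n$ we have $E_n\subseteq\{T^+(u)>k\}$, so Lemma~\ref{lem-drift} and~\eqref{eq-local} give $\P(E_n)\to\rho$. Finally, $\P(\Zn>\log n,\ E_n^c)\to0$ by Lemma~\ref{lem-drift} and~\eqref{eq-incl}, while $\P(\Zn\le\log n,\ E_n)\to0$ by~\eqref{eq-onE}, because $z>0$. We may therefore replace $E_n$ by $\{\Zn>\log n\}$ in both limits, which proves~\eqref{eq-goal}. \qed

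\section{Discussion}\label{sec-disc}

Once movers and global contacts are both regarded as links, it no longer matters whether global contacts are present or whether local clumps can be infinite. The infectious period enters Section~\ref{sec-proofs} only through the law of the marks. No second moment is needed, because the increments in Lemma~\ref{lem-drift} are truncated. The equality of the forward and backward thresholds, which has a lemma of its own in~\cite{BBN}, reduces to the transposition in~\eqref{eq-means}.

The number of colours grows exponentially with $w$. This is harmless in the proof, but the recursions of Section~\ref{sec-const} are better suited to computing $\rho$ and $z$. The argument also says nothing about fluctuations, so it does not address the central limit theorem proposed in~\cite{BBN}.

\end{document}
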